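\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Small separations and cliques in Haj\'{o}s graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haj\'{o}s' conjecture asserts that a graph which is not $k$-colorable has a $K_{k+1}$-subdivision. It is open for $k=4$ and $k=5$, and false for $k\ge 6$. Yu and Zickfeld proved that a smallest counterexample for $k=4$ is 4-connected. We prove this for every $k\ge 4$, by showing that every graph which is not $k$-colorable contains a subdivision of a 4-connected graph with chromatic number $k+1$. For the open case $k=5$ we show, in addition, that a smallest counterexample has no $K_5$ subgraph. Both results are sharp: for every $k\ge 6$, the 4-connected graph cannot be required to be 5-connected, nor to be free of $K_k$. The two open cases of the conjecture are not settled here.

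\bigskip
AMS Subject Classification: 05C15, 05C40, 05C83

Keywords: Coloring, graph subdivision, connectivity, critical graph
\end{abstract}

\section{Introduction}

Haj\'{o}s conjectured that $k$ colors suffice for every graph with no $K_{k+1}$-subdivision (see \cite{Th05} for the history). This is true for $k\le 3$ \cite{Di52}. Catlin \cite{Ca79} found counterexamples for all $k\ge 6$, and Erd\H{o}s and Fajtlowicz \cite{EF81} showed that almost every graph is a counterexample. The cases $k=4$ and $k=5$ are unresolved, and either one would imply the Four Color Theorem.

Following \cite{XXYY}, where $k=4$, we call a graph $G$ a {\it $k$-Haj\'{o}s graph} if
\begin{itemize}
\item[(1)] $G$ has no $K_{k+1}$-subdivision,
\item[(2)] $G$ has no $k$-coloring, and
\item[(3)] no graph with fewer vertices satisfies (1) and (2).
\end{itemize}

Quite a lot is known about 4-Haj\'{o}s graphs. They are 4-connected, by a theorem of Yu and Zickfeld \cite{YZ06}. They are not 5-connected, by the proof of the Kelmans--Seymour conjecture due to He, Wang, and Yu \cite{HWY}. Each of their 4-cuts leaves just two components, as shown by Sun and Yu \cite{SY16}. Xie, Xie, Yu, and Yuan \cite{XXYY} showed that a planar side of such a cut has at most five vertices. In another direction, Gir\~{a}o et al.\ \cite{Dom} recently proved that a graph with no 4-coloring contains a subdivision of $K_5$ or of the graph obtained from $K_5$ by splitting one vertex into two adjacent vertices of degree 3. We know of no comparable structural results for 5-Haj\'{o}s graphs.

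In this paper we obtain such results, and we determine how much of the theory of small cuts holds for all $k$. We need a few definitions. All graphs are finite and simple. Write $H\preceq G$ if $G$ contains a subdivision of $H$. We say that $G$ is {\it $k$-irreducible} if $G$ is not $k$-colorable, but every $H\preceq G$ with $|V(H)|<|V(G)|$ is $k$-colorable. Every $k$-Haj\'{o}s graph is $k$-irreducible. Since $\preceq$ is transitive, every graph with no $k$-coloring contains a subdivision of a $k$-irreducible graph. Haj\'{o}s' conjecture says that $K_{k+1}$ is the only $k$-irreducible graph. Here is our main result.

\begin{theo}\label{main}
Let $k\ge 4$ and let $G$ be a $k$-irreducible graph. Then
\begin{itemize}
\item[$(i)$] $G$ is 4-connected, and
\item[$(ii)$] if $k=5$ and $G\not\cong K_6$, then $G$ has no $K_5$ subgraph.
\end{itemize}
In particular, every graph with no 5-coloring contains a subdivision of $K_6$ or of a 4-connected 6-chromatic graph with no $K_5$ subgraph.
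\end{theo}

For 4-Haj\'{o}s graphs, $(i)$ is the theorem of Yu and Zickfeld. Catlin's counterexample for $k=6$ has a 4-cut and contains $K_6$, and $(ii)$ shows that a smallest counterexample for $k=5$ cannot contain the corresponding clique. By varying the sizes in Catlin's construction, we show that Theorem~\ref{main} is sharp in the following sense.

\begin{theo}\label{sharp}
For every $k\ge 6$ there is a $k$-irreducible graph on $2k+1$ vertices which contains $K_k$ and has a 4-cut whose removal leaves two components, each with at least three vertices.
\end{theo}

Thus, for $k\ge 6$, the largest connectivity that can be guaranteed for a $(k+1)$-chromatic topological minor of a $(k+1)$-chromatic graph is exactly 4, whereas Haj\'{o}s' conjecture predicts $k$. Theorem~\ref{sharp} also shows that the 4-separations studied in \cite{SY16,XXYY} cannot be excluded from irreducible graphs by an argument that works for all $k$. Our results fall short of deciding the conjecture for $k=4$ or $k=5$, and we do not know whether 5-Haj\'{o}s graphs must be 5-connected.

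To prove Theorem~\ref{main}, we color one side of a cut first, and let that coloring decide which edges to add to the other side. The remaining conflicts are removed by permuting colors. In Section 2 we combine this with a theorem of Watkins and Mesner \cite{WM67} to exclude 3-cuts. (That theorem was used for the same purpose in \cite{YZ06}.) In Section 3 we show that, for $k\ge 5$, a clique of size at least 5 cannot be separated from each of the remaining vertices by a 4-cut. Theorems~\ref{main} and~\ref{sharp} are proved in Section 4.

We end this section with some notation. Let $[k]=\{1,\ldots,k\}$. Colorings are proper and use colors from $[k]$. For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$, and $N_G(X)$, or $N(X)$, for the set of vertices outside $X$ with a neighbor in $X$. If $F$ is a set of pairs of vertices, then $G+F$ is obtained from $G$ by making these pairs adjacent. An {\it $r$-separation} in $G$ is a pair $(G_1,G_2)$ of induced subgraphs, called its {\it sides}, such that $G=G_1\cup G_2$, $|V(G_1\cap G_2)|=r$, and $G_1\ne G\ne G_2$. For $v\notin X$, an {\it $r$-fan} from $v$ to $X$ consists of $r$ paths from $v$ to $X$ that pairwise meet only in $v$ and have no internal vertex in $X$.

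We use the following standard facts without further mention: a $k$-irreducible graph has chromatic number $k+1$, has minimum degree at least $k$, and has no cut that is a clique. In particular, it is 2-connected.

\section{Eliminating 3-separations}

We begin with the observation behind the classical results of Dirac, Gallai, and Toft on edge cuts in critical graphs (see \cite{JT95}).

\begin{lem}\label{perm}
Let $\Omega$ be a finite nonempty set, and let $F\subseteq \Omega\times\Omega$ with $|F|\le|\Omega|$. Suppose $F$ is not of the form $\{\alpha\}\times\Omega$ or $\Omega\times\{\beta\}$. Then $\Omega$ has a permutation $\pi$ such that $\pi(\alpha)\ne\beta$ for all $(\alpha,\beta)\in F$.
\end{lem}

\begin{proof}
Otherwise, Hall's theorem gives nonempty $I,J\subseteq\Omega$ with $I\times J\subseteq F$ and $|I|+|J|\ge|\Omega|+1$. Then
$$|\Omega|\ge|F|\ge|I||J|\ge|I|+|J|-1\ge|\Omega|.$$
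Equality holds throughout. So $F=I\times J$, one of $I,J$ is a singleton, and the other is $\Omega$, a contradiction.
\end{proof}

We also need the characterization, due to Watkins and Mesner \cite{WM67}, of three vertices that lie on no common cycle. We state only the part we use. Outcome $(i)$ below combines two of the three outcomes in the usual statement.

\begin{lem}\label{WM}
Let $H$ be a 2-connected graph, and let $t_1,t_2,t_3$ be distinct vertices that do not lie on a common cycle of $H$. Then there exist disjoint sets $D_1,D_2,D_3\subseteq V(H)$, with union $D$, and vertices $a_i,b_i\in V(H)\setminus D$ for $i\in[3]$, such that $t_i\in D_i$, $a_i\ne b_i$, $N_H(D_i)=\{a_i,b_i\}$, and one of the following holds:
\begin{itemize}
\item[$(i)$] $a_1=a_2=a_3$.
\item[$(ii)$] $V(H)\setminus D$ has a partition $(A,B)$ such that $a_1,a_2,a_3\in A$, $b_1,b_2,b_3\in B$, and every edge between $A$ and $B$ is one of $a_1b_1,a_2b_2,a_3b_3$.
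\end{itemize}
\end{lem}

The next lemma allows us to apply Lemma~\ref{WM} to a side of a 3-separation.

\begin{lem}\label{sides}
Let $k\ge 4$ and let $G$ be $k$-irreducible. Then $G$ is 3-connected, and both sides of every 3-separation in $G$ are 2-connected.
\end{lem}

\begin{proof}
Suppose $(G_1,G_2)$ is a 2-separation in $G$, with $V(G_1\cap G_2)=\{x,y\}$. Each side contains a path from $x$ to $y$. So $G_1+xy\preceq G$ and $G_2+xy\preceq G$, and both graphs are $k$-colorable. After renaming colors, the two colorings agree on $\{x,y\}$ and give a $k$-coloring of $G$, a contradiction. Hence $G$ is 3-connected.

Now let $(G_1,G_2)$ be a 3-separation, and let $T=V(G_1\cap G_2)$. Every vertex of $T$ has a neighbor in every component of $G-T$. Thus $G_2$ is connected, and so is $G_2-t$ for each $t\in T$. Let $P$ be the set of vertices of $T$ with degree 1 in $G_2$, and let $Q=T\setminus P$. We claim that
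\begin{itemize}
\item[(1)] if $v$ is a cut vertex of $G_2$, then every component of $G_2-v$ with at most one vertex in $T$ consists of a single vertex of $P$.
\end{itemize}
Indeed, such a component contains some $t\in T$, as otherwise $v$ is a cut vertex of $G$. It contains no other vertex, as otherwise $\{t,v\}$ is a cut in $G$. $\Box$

\medskip

By (1) and symmetry, it suffices to prove $P=\emptyset$. So assume $P\ne\emptyset$; then $|Q|\le 2$. By (1) and Menger's theorem,
\begin{itemize}
\item[(2)] for each $q\in Q$, $G_2$ has a 2-fan from $q$ to $T\setminus\{q\}$.
\end{itemize}

For $p\in P$, let $p'$ be the neighbor of $p$ in $G_2$, and note that $p'\notin T$. Let $H_2$ be obtained from $G_2-P$ by making $Q$ a clique. This adds at most one edge, which can be routed through $G_1-T$. So $H_2\preceq G$, and $H_2$ has a $k$-coloring $c_2$.

Let $H_1$ be obtained from $G_1$ by making $Q$ a clique and adding the edge $pq$ whenever $p\in P$, $q\in Q$, and $c_2(p')=c_2(q)$. If any edges are added, they have a common end in $Q$. This is clear when $|Q|=1$; and when $|Q|=2$, we have $|P|=1$ and at most one edge $pq$ is added. So $H_1\preceq G$ by (2), and $H_1$ has a $k$-coloring $c_1$. We may assume that $c_1$ and $c_2$ agree on $Q$.

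Let $\Omega=[k]\setminus c_2(Q)$, and let $F$ consist of those pairs $(c_1(p),c_2(p'))$, $p\in P$, that belong to $\Omega\times\Omega$. Then $|F|\le 3-|Q|<|\Omega|$. Take $\pi$ from Lemma~\ref{perm}, and extend it by fixing the colors in $c_2(Q)$. Color $G_1$ by $\pi\circ c_1$ and $G_2-P$ by $c_2$. Only the edges $pp'$ remain to be checked. If $c_2(p')=c_2(q)$ for some $q\in Q$, then $p$ does not receive this color, since $pq\in E(H_1)$. If $c_2(p')\in\Omega$, then $p$ does not receive this color, by the choice of $\pi$. Thus $G$ is $k$-colorable, a contradiction.
\end{proof}

Let $(G_1,G_2)$ be a 3-separation in $G$, with $V(G_1\cap G_2)=\{t_1,t_2,t_3\}$. A $k$-coloring of a side is {\it rainbow} if $t_1,t_2,t_3$ receive three different colors. For $i\in[3]$, it has {\it type $i$} if the two vertices of $\{t_1,t_2,t_3\}\setminus\{t_i\}$ receive the same color and $t_i$ receives another. We call a side
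\begin{itemize}
\item {\it open} if it has colorings of types $1,2,3$, but no rainbow coloring, and
\item {\it closed} if it has a rainbow coloring, but no coloring of type $1$, $2$, or $3$.
\end{itemize}

\begin{lem}\label{openclosed}
Let $k\ge 4$ and let $G$ be $k$-irreducible. Then every 3-separation in $G$ has one open side and one closed side.
\end{lem}

\begin{proof}
We use the notation above. By Lemma~\ref{sides}, each side has a 2-fan from $t_1$ to $\{t_2,t_3\}$. Hence $G_j+\{t_1t_2,t_1t_3\}\preceq G$ for $j\in[2]$, and so $G_j$ has a coloring that is rainbow or has type 1. The same holds for types 2 and 3. Therefore, a side with no rainbow coloring is open.

Since $G$ is not $k$-colorable, the two sides cannot both have a rainbow coloring, and they cannot have colorings of the same type. So one side, say $G_1$, is open, and $G_2$ has no coloring of type $1$, $2$, or $3$. It follows that $G_2$ has a rainbow coloring and is closed.
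\end{proof}

We now apply Lemma~\ref{openclosed} inside a closed side.

\begin{lem}\label{4conn}
For $k\ge 4$, every $k$-irreducible graph is 4-connected.
\end{lem}

\begin{proof}
Suppose $G$ is $k$-irreducible and not 4-connected. By Lemmas~\ref{sides} and~\ref{openclosed}, $G$ has a 3-separation $(G_1,G_2)$ with $G_1$ open and $G_2$ closed and 2-connected. Let $V(G_1\cap G_2)=\{t_1,t_2,t_3\}$. No cycle of $G_2$ contains $t_1,t_2,t_3$; otherwise $G_1+\{t_1t_2,t_2t_3,t_3t_1\}\preceq G$, and $G_1$ would have a rainbow coloring.

Apply Lemma~\ref{WM} to $G_2$ to obtain $D_i,a_i,b_i$ and $D$, and let $H_i=G[D_i\cup\{a_i,b_i\}]$. Call $i\in[3]$ {\it inner} if, for all distinct colors $\alpha,\beta$ and all $\gamma\in\{\alpha,\beta\}$, some $k$-coloring of $H_i$ gives $a_i,b_i,t_i$ the colors $\alpha,\beta,\gamma$, respectively. Call $i$ {\it outer} if the same holds with $\gamma\in[k]\setminus\{\alpha,\beta\}$ instead. Then
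\begin{itemize}
\item[(1)] each $i\in[3]$ is inner or outer.
\end{itemize}
If $D_i=\{t_i\}$, then $i$ is outer. Otherwise $N_G(D_i\setminus\{t_i\})\subseteq\{a_i,b_i,t_i\}$, so $H_i$ is a side of a 3-separation in $G$. By Lemma~\ref{openclosed}, $H_i$ is open or closed, and accordingly $i$ is inner or outer. $\Box$

\medskip

By (1), we may assume that $1$ and $2$ are both inner or both outer. Let
$$H_0=(G_2-D)+\{a_1b_1,a_2b_2,a_3b_3\}.$$
As $G_2$ is 2-connected, it has a path from $a_i$ to $b_i$ through $D_i$ for each $i\in[3]$. So $H_0\preceq G$, and $H_0$ is $k$-colorable. We claim that
\begin{itemize}
\item[(2)] every $k$-coloring $c$ of $H_0$ gives $a_1,b_1,a_2,b_2$ four different colors.
\end{itemize}
Suppose $c$ uses at most three colors on these vertices. Let $L_i=\{c(a_i),c(b_i)\}$ if $i$ is inner, and let $L_i=[k]\setminus\{c(a_i),c(b_i)\}$ if $i$ is outer, using the same rule for $i=1$ and $i=2$. Since $k\ge 4$, there is a color $\gamma\in L_1\cap L_2$, and there is a color $\delta\in L_3\setminus\{\gamma\}$. Extend $c$ to $H_1,H_2,H_3$ so that $t_1,t_2,t_3$ receive $\gamma,\gamma,\delta$, respectively. This is a coloring of $G_2$ of type 3, a contradiction as $G_2$ is closed. $\Box$

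\medskip

By (2), $a_1\ne a_2$. So $(ii)$ of Lemma~\ref{WM} holds, with partition $(A,B)$. Fix a $k$-coloring of $H_0$, and let $\alpha_i,\beta_i$ be the colors of $a_i,b_i$, respectively. Since $\alpha_1\ne\alpha_2$, we may assume, by the symmetry between $1$ and $2$, that $\alpha_3\ne\alpha_2$.

There is a permutation $\pi$ of $[k]$ with $\pi(\beta_1)=\alpha_2$ and $\pi(\beta_3)\ne\alpha_3$. Indeed, if $\beta_3=\beta_1$ then the second condition follows from the first, and otherwise we may choose $\pi(\beta_3)\notin\{\alpha_2,\alpha_3\}$. By (2), we also have $\pi(\beta_1)\ne\alpha_1$ and $\pi(\beta_2)\ne\alpha_2$. Hence, applying $\pi$ to the colors on $B$ gives another $k$-coloring of $H_0$. In this coloring $b_1$ and $a_2$ have the same color, contradicting (2).
\end{proof}

\section{Extending a clique}

In a 4-connected graph, every $K_4$ extends to a $K_5$-subdivision by a 4-fan. To extend a $K_5$ to a $K_6$-subdivision we need a 5-fan, which 4-connectedness does not provide. In this section we obtain the fifth path from irreducibility. The idea is that, if there is no such fan, then the vertices outside the clique fall into parts that are joined to one another by very few edges.

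\begin{lem}\label{fan}
Let $k\ge 5$, let $G$ be $k$-irreducible, and let $K\subsetneq V(G)$ be a clique with $|K|\ge 5$. Then $G$ has a 5-fan from some vertex of $G-K$ to $K$.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{4conn}, $G$ is 4-connected, so $|N(X)|\ge 4$ for every nonempty $X\subseteq V(G)\setminus K$. We call such a set $X$ a {\it pocket} if $|N(X)|=4$. By Menger's theorem, every vertex of $G-K$ lies in a pocket. Let $\mathcal P$ be the set of pockets that are maximal under inclusion. Then
\begin{itemize}
\item[(1)] $\mathcal P$ is a partition of $V(G)\setminus K$, and $|N(X)\cap Y|+|N(Y)\cap X|\le 3$ for all distinct $X,Y\in\mathcal P$.
\end{itemize}
To see this, let $X,Y\in\mathcal P$ be distinct. By maximality, $|N(X\cup Y)|\ge 5$. The submodular inequality
$$|N(X\cup Y)|+|N(X\cap Y)|\le|N(X)|+|N(Y)|=8$$
gives $|N(X\cap Y)|\le 3$, so $X\cap Y=\emptyset$. Moreover, $N(X\cup Y)=(N(X)\setminus Y)\cup(N(Y)\setminus X)$. Hence $5\le 8-|N(X)\cap Y|-|N(Y)\cap X|$. $\Box$

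\medskip

Next, we use the clique $K$ to add edges to a pocket.
\begin{itemize}
\item[(2)] Let $X\in\mathcal P$, $Q=N(X)\cap K$, and $T\subseteq N(X)\setminus K$. For each $t\in T$, let $t'\in X$ be a neighbor of $t$, and let $q_t\in Q$. Then $G[X\cup Q]+\{t'q_t:t\in T\}$ is $k$-colorable.
\end{itemize}
Since $G$ is 4-connected, it has disjoint paths $R_t$, $t\in N(X)$, such that $R_t$ is from $t$ to some $r_t\in K$ and meets $K$ only in $r_t$. Each $R_t$ meets $N(X)$ only in $t$, and hence avoids $X$. For $t\in T$, the path $R_t$ also avoids $Q$. Adding the edges $t't$ and $r_tq_t$ to $R_t$, we obtain a path from $t'$ to $q_t$. These paths are internally disjoint and have no internal vertex in $X\cup Q$. So the graph in (2) is a topological minor of $G$. It has fewer vertices than $G$, as $|Q|<|K|$. $\Box$

\medskip

Define a digraph on $\mathcal P$ as follows: for distinct $X,Y\in\mathcal P$, let $X\to Y$ if some vertex of $Y$ has at least two neighbors in $X$. By (1),
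\begin{itemize}
\item[(3)] if $X\to Y$, then $|N(X)\cap Y|=1$ and $|N(Y)\cap X|=2$; in particular, $Y\not\to X$.
\end{itemize}

We claim that
\begin{itemize}
\item[(4)] every $X\in\mathcal P$ has out-degree at least 1.
\end{itemize}
Suppose $X$ has out-degree 0, and let $Q=N(X)\cap K$. Then each $t\in N(X)\setminus K$ has a unique neighbor $t'$ in $X$. Let $c_2$ be a $k$-coloring of $G-X$. Add to $G[X\cup Q]$ the edge $t'q$ whenever $t\in N(X)\setminus K$, $q\in Q$, and $c_2(t)=c_2(q)$. Since $Q$ is a clique, each $t$ contributes at most one edge. By (2), the resulting graph has a $k$-coloring $c_1$, and we may assume that $c_1$ and $c_2$ agree on $Q$.

Let $\Omega=[k]\setminus c_2(Q)$, and let $F$ consist of those pairs $(c_1(t'),c_2(t))$, $t\in N(X)\setminus K$, that belong to $\Omega\times\Omega$. Then $|F|\le 4-|Q|<|\Omega|$. Take $\pi$ from Lemma~\ref{perm}, and extend it by fixing the colors in $c_2(Q)$. Color $X$ by $\pi\circ c_1$ and $G-X$ by $c_2$. The ends of an edge $tt'$ receive different colors: this follows from the added edge if $c_2(t)\notin\Omega$, and from the choice of $\pi$ if $c_2(t)\in\Omega$. So $G$ is $k$-colorable, a contradiction. $\Box$

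\begin{itemize}
\item[(5)] Every member of $\mathcal P$ has in-degree 1 and out-degree 1.
\end{itemize}
Indeed, let $Y\in\mathcal P$. By (3), each in-neighbor of $Y$ contains two vertices of $N(Y)$. By (3) and (4), $Y$ has an out-neighbor that is not an in-neighbor and contains a vertex of $N(Y)$. Since $|N(Y)|=4$, the in-degree of $Y$ is at most 1. Now (5) follows from (4), because the in-degrees and the out-degrees have the same sum. $\Box$

\medskip

Fix $Y\in\mathcal P$, and let $X\to Y\to Z$. By (3), we may write $N(Y)=\{x_1,x_2,z,s\}$, where $x_1,x_2\in X$, $z\in Z$, and $s\notin X\cup Z$. Moreover, there are vertices $y,y_1,y_2\in Y$ such that the edges between $Y$ and $\{x_1,x_2,z\}$ are precisely
$$yx_1,\quad yx_2,\quad y_1z,\quad y_2z.$$

\medskip
{\it Case} 1. $s\notin K$.

By (5), $s$ has a unique neighbor $y_3$ in $Y$. So exactly five edges leave $Y$. Let $c_1$ and $c_2$ be $k$-colorings of $G[Y]$ and $G-Y$, respectively, and let
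$$F=\{(c_1(u),c_2(v)): uv\in E(G),\ u\in Y,\ v\notin Y\}.$$
Then $|F|\le 5\le k$. The five edges have at most four ends in $Y$ and four ends outside $Y$, so each coordinate takes at most four values on $F$. Hence Lemma~\ref{perm} applies with $\Omega=[k]$ and gives a permutation $\pi$. Now $\pi\circ c_1$ and $c_2$ form a $k$-coloring of $G$, a contradiction.

\medskip
{\it Case} 2. $s\in K$.

Every component of $G[Y]$ is adjacent to all four vertices of $N(Y)$. So $(G-Y)+zs\preceq G$, and this graph has a $k$-coloring $c_2$. By (2), with $T=\{x_1\}$, the graph $G[Y\cup\{s\}]+ys$ has a $k$-coloring $c_1$. We may assume $c_1(s)=c_2(s)=k$. Then $c_1(y)\ne k$ and $c_2(z)\ne k$.

Let $\Omega=[k-1]$, and let $F$ consist of those pairs among
$$(c_1(y),c_2(x_1)),\quad (c_1(y),c_2(x_2)),\quad (c_1(y_1),c_2(z)),\quad (c_1(y_2),c_2(z))$$
that belong to $\Omega\times\Omega$. Then $|F|\le 4\le|\Omega|$, and each coordinate takes at most three values on $F$. Take $\pi$ from Lemma~\ref{perm}, and put $\pi(k)=k$. Color $Y$ by $\pi\circ c_1$ and $G-Y$ by $c_2$. The edges at $s$ are properly colored. Each of $yx_1,yx_2,y_1z,y_2z$ has an end whose color is in $\Omega$, so it is properly colored by the choice of $\pi$. Again $G$ is $k$-colorable, a contradiction.
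\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{sharp}}

\begin{proof}[Proof of Theorem~\ref{main}]
Part $(i)$ is Lemma~\ref{4conn}. For $(ii)$, suppose $G$ is 5-irreducible and has a clique $K$ of size 5. Since $G$ is not 5-colorable, $K\ne V(G)$. By Lemma~\ref{fan}, there is a 5-fan from some vertex to $K$. This fan and $G[K]$ form a $K_6$-subdivision. As $K_6$ is not 5-colorable, irreducibility gives $|V(G)|=6$, and so $G\cong K_6$.

The last assertion follows because every graph with no 5-coloring contains a subdivision of a 5-irreducible graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $k\ge 6$. Take disjoint cliques $A,B,C,D,E$ with
$$|A|=2,\quad |B|=k-3,\quad |C|=3,\quad |D|=2,\quad |E|=k-3,$$
and obtain $G$ by adding all edges between cliques that are consecutive in the cyclic order $A,B,C,D,E$. (For $k=6$, this is Catlin's graph \cite{Ca79}.) Then $G$ has $2k+1$ vertices and no independent set of size 3, so $G$ is not $k$-colorable. The set $B\cup C$ is a clique of size $k$. The set $A\cup D$ is a 4-cut, and it leaves components with vertex sets $E$ and $B\cup C$. It remains to show that $G$ is $k$-irreducible.

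Suppose $H\preceq G$, $|V(H)|<|V(G)|$, and $H$ is not $k$-colorable. By passing to a subgraph, we may assume that $H$ has minimum degree at least $k$. Fix a subdivision of $H$ in $G$, and identify $V(H)$ with its set of branch vertices. Call the other vertices of $G$ {\it spare}, and call an edge of $H$ {\it new} if it is not an edge of $G$. The path representing a new edge contains a spare vertex, and distinct paths have no spare vertex in common. We will use the fact that a graph with $k+r$ vertices and $r$ disjoint pairs of nonadjacent vertices has a $k$-coloring in which each of these pairs is monochromatic.

\medskip
{\it Case} 1. $V(H)\cap E\ne\emptyset$.

Let $e\in V(H)\cap E$. Since $e$ has degree $k$ in $G$, every edge of $G$ at $e$ begins one of the paths of the subdivision. Suppose some $e'\in E$ is spare. Then the path beginning with $ee'$ continues to another neighbor of $e$, which already lies on a different path from $e$. This is impossible, so $E\subseteq V(H)$. Now each vertex of $A\cup D$ is incident with at least $|E|\ge 3$ edges of the subdivision, and hence $A\cup D\subseteq V(H)$. In particular, no new edge has an end in $E$.

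Let $m\ge 1$ be the number of spare vertices. They all lie in $B\cup C$, and $H$ has at most $m$ new edges. Every path representing an edge between $A$ and $D$ passes through $C$. Since $|C|<|A||D|$, we may write $A=\{a,a'\}$ and $D=\{d,d'\}$ so that $ad\notin E(H)$. We claim that
\begin{itemize}
\item[(1)] $H-E$ has a $k$-coloring in which $a$ and $d$ receive the same color.
\end{itemize}
Note that $H-E$ has $k+4-m$ vertices. If $m\ge 3$, then (1) is immediate. If $m=2$, consider the pair $a'd'$, the pairs $a'c$ with $c\in C\cap V(H)$, and the pairs $d'b$ with $b\in B\cap V(H)$. There are $k-1\ge 5$ such pairs, and at most two of them are edges of $H$. So one of them is a nonadjacent pair disjoint from $\{a,d\}$, as required. If $m=1$, then $B$ and $C$ each contain at least two vertices of $H$, and there is at most one new edge. So there exist $c\in C\cap V(H)$ and $b\in B\cap V(H)$ with $a'c,d'b\notin E(H)$, and we use the pairs $ad,a'c,d'b$. $\Box$

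\medskip

The coloring in (1) uses at most three colors on $A\cup D$. So it extends to the $k-3$ vertices of $E$, a contradiction.

\medskip
{\it Case} 2. $V(H)\cap E=\emptyset$.

Let $i$ and $j$ be the numbers of spare vertices in $A\cup C$ and in $B\cup D$, respectively. Then $|V(H)|=k+4-i-j$, and so $i+j\le 3$. To reach a contradiction, it suffices to find $4-i-j$ disjoint nonadjacent pairs in $H$. Since $B\cup D$ separates $A$ from $C$ in $G$, the graph $H$ has at most $j$ edges between $A$ and $C$. Similarly, $H$ has at most $i$ edges between $B$ and $D$.

Suppose $i,j\le 2$. The six pairs between $A$ and $C$ can be partitioned into three matchings of size 2, and one of these matchings contains no edge of $H$. At least $2-i$ of its pairs have both ends in $V(H)$. In the same way, as $|B|\ge 3$, we find $2-j$ disjoint nonadjacent pairs of $H$ between $B$ and $D$. Together, these are the required pairs.

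Thus $\{i,j\}=\{0,3\}$, and just one nonadjacent pair is needed. If $i=0$, then at most three of the six pairs between $A$ and $C$ are edges of $H$. If $j=0$, then at most three of the $2(k-3)\ge 6$ pairs between $B$ and $D$ are edges of $H$. In either case $H$ is $k$-colorable, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca79} P. A. Catlin, Haj\'{o}s' graph-coloring conjecture: variations and counterexamples, {\it J. Combin. Theory Ser. B} {\bf 26} (1979) 268--274.

\bibitem{Di52} G. A. Dirac, A property of 4-chromatic graphs and some remarks on critical graphs, {\it J. London Math. Soc.} {\bf 27} (1952) 85--92.

\bibitem{EF81} P. Erd\H{o}s and S. Fajtlowicz, On the conjecture of Haj\'{o}s, {\it Combinatorica} {\bf 1} (1981) 141--143.

\bibitem{Dom} A. Gir\~{a}o, F. Illingworth, B. Mohar, S. Norin, R. Steiner, Y. Tamitegama, J. Tan, D. R. Wood, and J. H. Yip, The Dominating 4-Colour Theorem, arXiv:2605.10112.

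\bibitem{HWY} D. He, Y. Wang, and X. Yu, The Kelmans--Seymour conjecture IV: A proof, {\it J. Combin. Theory Ser. B} {\bf 144} (2020) 309--358.

\bibitem{JT95} T. R. Jensen and B. Toft, {\it Graph Coloring Problems}, Wiley, New York, 1995.

\bibitem{SY16} Y. Sun and X. Yu, On a coloring conjecture of Haj\'{o}s, {\it Graphs Combin.} {\bf 32} (2016) 351--361.

\bibitem{Th05} C. Thomassen, Some remarks on Haj\'{o}s' conjecture, {\it J. Combin. Theory Ser. B} {\bf 93} (2005) 95--105.

\bibitem{WM67} M. E. Watkins and D. M. Mesner, Cycles and connectivity in graphs, {\it Canad. J. Math.} {\bf 19} (1967) 1319--1328.

\bibitem{XXYY} Q. Xie, S. Xie, X. Yu, and X. Yuan, 4-Separations in Haj\'{o}s graphs, arXiv:2004.12468.

\bibitem{YZ06} X. Yu and F. Zickfeld, Reducing Haj\'{o}s' 4-coloring conjecture to 4-connected graphs, {\it J. Combin. Theory Ser. B} {\bf 96} (2006) 482--492.

\end{thebibliography}

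\end{document}
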